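\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rr}{\mathbf R}
\newcommand{\lW}{\mathbf W}
\newcommand{\bH}{\mathbf H}
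\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\dd}{\mathrm d}
\newcommand{\dt}{\otimes^{\mathbf L}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Berthelot's conjecture for isocrystals over a singular base]{The crystalline form of Berthelot's conjecture over a singular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Proietto, Tonini and Zhang proved that crystals up to isogeny are stable under higher direct images by smooth and proper morphisms when the base is smooth, and asked whether this hypothesis is needed. We prove that, for a base of finite type over a perfect field, the statement holds if and only if the base is a local complete intersection. Over an arbitrary base of finite type it holds after one pullback by Frobenius, and in particular for $F$-isocrystals.
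\end{abstract}

\maketitle

\section*{Introduction}

Whichever cohomology theory they belong to, local systems should be stable under higher direct images by smooth and proper morphisms. This is so for lisse $\ell$-adic sheaves, and there the singularities of the base play no role. The $p$-adic counterpart, formulated for overconvergent $F$-isocrystals, is Berthelot's conjecture \cite[(4.3)]{Ber86}; see \cite{Laz16} for its various forms and \cite{EV24} for constant coefficients. We study the form in which the coefficients are crystals up to isogeny, and we determine which singularities of the base it tolerates.

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W$, and put $K=W[1/p]$ and $\lW=\Spec W$. For a $k$-scheme $X$, let $\Crys(X/\lW)$ be the category of crystals of finite presentation on the small crystalline site. Inverting $p$ on morphisms gives the category $I_\crys(X/\lW)$ of \emph{isocrystals}. If $f\colon X\to S$ is a morphism and $\sE\in I_\crys(X/\lW)$, then $\rr^qf_{\crys*}(\sE)$ belongs to the isogeny category of all $\sO_{S/\lW}$-modules. We say that it is an isocrystal if it is isomorphic there to an object of $I_\crys(S/\lW)$.

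Suppose that $f$ is smooth and proper. For $S$ smooth and quasi-compact, $\rr^qf_{\crys*}(\sE)$ was shown to be an isocrystal by Morrow \cite{Mor19} when $\sE$ is constant, and by Di Proietto, Tonini and Zhang \cite[Theorem I]{DTZ} in general. Xu \cite{Xu19} proved the analogous statement in the convergent topos for every $S$ of finite type. In view of this, the introduction of \cite{DTZ} asks whether smoothness can also be dropped in the crystalline statement. Our main result gives the complete answer for bases of finite type, in every characteristic $p$.

\begin{thmI}\label{main}
For a $k$-scheme $S$ of finite type the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is a local complete intersection.
\item For every smooth and proper morphism $f\colon X\to S$, every $\sE\in I_\crys(X/\lW)$ and every $q\geq0$, the object $\rr^qf_{\crys*}(\sE)$ is an isocrystal.
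\item For some elliptic curve $Y$ over $k$, the conclusion of \textup{(b)} holds for $q=0$ and the projection $f\colon S\times_kY\to S$.
\end{enumerate}
\end{thmI}

Let us outline why (a) implies (b). The proof of \cite{DTZ} takes place on a Noetherian lift of $S$ to $W$. For singular $S$ this lift must be replaced by a completed PD-envelope $D$, which is not Noetherian. We prove that, in the complete intersection case, every ideal of $D[1/p]$ which is stable under derivations is generated by an idempotent. We apply this twice to Fitting ideals. On $X$ it shows that $\sE$ is locally free, which gives a base change theorem with uniformly bounded error. On $S$ it shows that the cohomology is locally free after inverting $p$. The finiteness needed for the second step comes from the coherence of the rings $D/p^n$.

The converse rests on a statement of commutative algebra. PD-envelopes of complete intersections are known to be $p$-torsion free (see \cite[\S4]{Lau18}), whereas Berthelot and Ogus \cite[Appendix]{BO83} found a non-zero $p$-torsion element in the envelope of $k[x,y]/(x,y)^2$; see also \cite{BdJ11,Bha12}. One such element is invisible up to isogeny. What we need is torsion of unbounded order, for every ring which is not a local complete intersection.

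\begin{thmI}\label{torsion}
Let $I\subseteq W[x_1,\dots,x_d]$ be an ideal containing $p$, with PD-envelope $\fD$. If $W[x_1,\dots,x_d]/I$ is not a local complete intersection, then for every $c\geq0$ there is a $p$-power torsion element $\tau\in\fD$ with $p^c\tau\notin p^{c+1}\fD$.
\end{thmI}

From these elements we build a morphism of crystals on $S$ whose kernel is not an isocrystal, and we realise this kernel as a summand of a direct image. The failure cannot be avoided by restricting to locally free crystals: Example \ref{example} gives a counterexample with a locally free crystal of rank two and $S=\Spec k[x,y]/(x^3,y^3,x^2y^2)$. It is, however, removed by a single pullback along the absolute Frobenius $F_X$.

\begin{thmI}\label{frobenius}
Let $f\colon X\to S$ be a smooth and proper morphism of $k$-schemes of finite type, and let $\sE\in I_\crys(X/\lW)$ be of the form $F_X^*\sE_0$ for an isocrystal $\sE_0$. Then $\rr^qf_{\crys*}(\sE)$ is an isocrystal for all $q\geq0$. If $\sE$ is an $F$-isocrystal, then so is $\rr^qf_{\crys*}(\sE)$.
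\end{thmI}

The last assertion is the crystalline counterpart of Xu's theorem. Its proof uses two classical ideas, the Frobenius isogeny and Dwork's trick, as in \cite{BO83,Ogu84,Xu19}. We also extend the base change theorem \cite[Theorem II]{DTZ}.

\begin{thmI}\label{basechange}
Let $f\colon X\to S$ be a smooth and proper morphism of $k$-schemes of finite type and let $\sE\in I_\crys(X/\lW)$. Assume that $S$ is a local complete intersection or that $\sE$ is of the form $F_X^*\sE_0$. For any morphism of $k$-schemes $v\colon S'\to S$, with projections $f'\colon X\times_SS'\to S'$ and $v'\colon X\times_SS'\to X$, the canonical map
\[
v_\crys^*\rr^qf_{\crys*}(\sE)\longrightarrow \rr^qf'_{\crys*}(v'^*_\crys\sE)
\]
is an isomorphism of isocrystals.
\end{thmI}

The idea of bounding the error in base change uniformly in the thickening is taken from \cite{DTZ}. Shiho \cite[\S1]{Shi07} proved finiteness and base change for locally free isocrystals over Noetherian formal bases. Local freeness of coherent modules with connection in characteristic $0$ goes back to Katz \cite[Proposition 8.8]{Kat70}, and Drinfeld \cite{Dri18} studied isocrystals from this point of view on a class of regular schemes.

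In \S\ref{s:ideals} we study differential ideals and the local freeness of isocrystals. In \S\ref{s:finite} we prove finiteness and base change over possibly non-Noetherian bases. In \S\ref{s:push} we deduce the implication (a)$\Rightarrow$(b) of Theorem \ref{main} and Theorems \ref{frobenius} and \ref{basechange}. Theorem \ref{torsion} is proved in \S\ref{s:torsion}, and \S\ref{s:counter} completes the proof of Theorem \ref{main}.

\section*{Notation}

Throughout, $S$ is a $k$-scheme of finite type. PD-structures are compatible with the one on $pW$. We write $g^{[m]}$ for divided powers, with multi-index notation, and $A\langle t_1,\dots,t_r\rangle$ for the uncompleted PD-polynomial algebra. We set $A_n=A/p^nA$. Torsion always means $p$-power torsion. A morphism of modules or of sheaves is a \emph{$p^c$-isogeny} if $p^c$ kills its kernel and cokernel, and an \emph{isogeny} if this holds for some $c$. Isogenies are exactly the morphisms which become invertible in the isogeny category.

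A \emph{thickening} of $S$ is a PD-ring $(T,J)$ over $W$, with $p\in J$ nilpotent, together with a $k$-morphism $\Spec T/J\to S$, not necessarily an open immersion. A \emph{$p$-adic thickening} is a $p$-adically complete $W$-algebra $A$ with an ideal $J\ni p$ and compatible structures of thickening on the $(A_n,JA_n)$. A crystal $G$ on $S$ has a value $G(T)$ on every thickening, and we put $G(A)=\varprojlim G(A_n)$. For an $S$-scheme $X$ we put $X_T=X\times_S\Spec T/J$, and likewise for $A$. A morphism $A\to A'$ of $p$-adic thickenings is called \emph{flat} if all the maps $A_n\to A'_n$ are flat.

\section{Differential ideals and locally free isocrystals}\label{s:ideals}

\subsection{Charts}
A \emph{chart} of $S$ is a polynomial ring $P=W[x_1,\dots,x_d]$ with a surjection $P\to\sO(U)$, where $U\subseteq S$ is an affine open. We denote by $I\ni p$ the kernel, by $\fD_P$ the PD-envelope of $I$ and by $D_P$ its $p$-adic completion. The derivations $\partial_i=\partial/\partial x_i$ extend to $\fD_P$ and $D_P$. For $G\in\Crys(S/\lW)$, the $D_P$-module $G(D_P)$ is finitely generated and has a connection \cite[Tag 07JH]{Stacks}.

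A \emph{refinement} of $P$ is a chart $P'=P[z_1,\dots,z_e]\to\sO(U')$ with $U'\subseteq U$ which extends $P\to\sO(U)$. A \emph{framing} of a thickening $T$ is a chart $P$ such that $\Spec T/J$ maps to $U$, together with a $W$-algebra map $\alpha\colon P\to T$ lifting $\sO(U)\to T/J$. It extends to a morphism $D_P\to T$. Locally on $\Spec T$, framings exist, and finitely many given framings extend to a framing by a common refinement.

We use the following facts from \cite[Tag 07H7]{Stacks}. In the first two, $P$ may be replaced by a localisation.
\begin{enumerate}[label=(PD\arabic*)]
\item\label{PD1} The formation of the PD-envelope commutes with flat base change.
\item\label{PD2} If $I=(p,g_1,\dots,g_r)$, then $\fD_P$ is the quotient of $P\langle t_1,\dots,t_r\rangle$ by the ideal generated by the $t_i-g_i$ and by the $y^{[m]}$, $m\geq1$, where $y=\sum a_it_i-pb$ runs over the relations $\sum a_ig_i=pb$ in $P$. The $y^{[m]}$ are torsion in $P\langle t\rangle/(t-g)$, so $\fD_P[1/p]=P[1/p]$.
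\item\label{PD3} Let $P'$ refine $P$. Then $U'$ is covered by principal opens $U_\eta$ with $\eta\in P$. After translating the $z_j$ by elements of $P[1/\eta]$, the kernel $I'$ satisfies $I'[1/\eta]=(I,z)$, and $\fD_{P'}[1/\eta]=\fD_P[1/\eta]\langle z\rangle$. In particular $D_P\to D_{P'}$ is flat.
\end{enumerate}

We call $P$ a \emph{complete intersection chart} if $I=(p,g_1,\dots,g_h)$, where the $g_i$ form a regular sequence in $P/p$ at every point of $U$. A local complete intersection is covered by such charts. The next lemma is well known.

\begin{lem}\label{ci}
Let $P$ be a complete intersection chart, or a localisation of one.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\fD_P=P\langle t_1,\dots,t_h\rangle/(t-g)$, and this ring is torsion free.
\item If $e_\lambda\in P$ lift a $k$-basis of $P/I$, the $e_\lambda g^{[m]}$ reduce to a $k$-basis of $\fD_P/p$.
\item The ring $\fD_P/p$ is a filtered colimit of Noetherian rings with flat transition maps.
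\end{enumerate}
\end{lem}

\begin{proof}
We have $k\langle t\rangle=k[t]/(t_1^p,\dots,t_h^p)\otimes_k\Gamma$, where $\Gamma$ is the tensor product of the algebras $k[t_i^{[p^j]}]\simeq k[u]/(u^p)$ for $j\geq1$. So the Koszul complex of $t-g$ on $P\langle t\rangle/p$ is quasi-isomorphic to the Koszul complex of $g_1^p,\dots,g_h^p$ on $(P/p)\otimes_k\Gamma$, that is, to $P/(p,g_1^p,\dots,g_h^p)\otimes_k\Gamma$. The vanishing of its first homology shows that $P\langle t\rangle/(t-g)$ is torsion free, so \ref{PD2} gives (a). The description of the reduction gives (b) and (c).
\end{proof}

\subsection{Dilatations}
For an arbitrary chart set $\widetilde A_P=\Sym_P(I)/([p]-1)$, where $[g]$ is the element of degree one defined by $g\in I$. A $P$-algebra map $\widetilde A_P\to T$ is the same as a $P$-linear map $\lambda\colon I\to T$ with $\lambda(p)=1$; then $p\lambda(g)=g$. The ring $\widetilde A_P$ is Noetherian and $\widetilde A_P[1/p]=P[1/p]$. Its torsion ideal $\ft_P$ is killed by a power of $p$, and $\widetilde A_P/\ft_P=P[I/p]$. Let $A_P$ be the $p$-adic completion of $P[I/p]$. With the ideal $pA_P$, it is a $p$-adic thickening of $S$, and $A_P[1/p]$ is the affinoid algebra of the Weierstrass domain $\{|g|\leq|p|\text{ for }g\in I\}$ in the closed unit polydisc.

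\begin{lem}\label{dilatation}
In the situation of \ref{PD3}, $\widetilde A_{P'}[1/\eta]$ is the polynomial ring over $\widetilde A_P[1/\eta]$ in the $[z_j]$. In particular $A_P\to A_{P'}$ is flat.
\end{lem}

\begin{proof}
By induction we may suppose that there is one variable $z$. Extending $\lambda$ to a $P[z]$-linear map on $(I,z)$ amounts to choosing $s=\lambda(z)$ with $z\lambda(g)=gs$ for all $g\in I$. For $g=p$ this says $z=ps$, which implies the other conditions.
\end{proof}

\subsection{Differential ideals}

\begin{defn}
A module $M$ over a ring $A$ is \emph{iso-projective} if, for some $c$, the map $p^c\id_M$ factors through a finite free module. A torsion free $P$-algebra $A$, with extensions of the $\partial_i$ to $A[1/p]$, is \emph{locally simple} if every ideal of $A[1/p]$ stable under the $\partial_i$ is generated by an idempotent.
\end{defn}

Iso-projectivity is preserved by base change and by $p$-adically completed base change. An iso-projective module over a torsion free ring has bounded torsion.

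\begin{lem}\label{fitting}
Let $M$ be a finitely generated $A$-module.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M$ has a connection, its Fitting ideals are stable under the $\partial_i$.
\item If $A$ is locally simple and the Fitting ideals of $M[1/p]$ are stable under the $\partial_i$, then $M[1/p]$ is projective and $M$ is iso-projective.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M=A^m/N$. In (a), lift the connection to $A^m$. It preserves $N$, hence the image of $\bigwedge^jN$ in $\bigwedge^jA^m$. So $\partial_i$ preserves the ideal generated by the coordinates of this image.

In (b) the Fitting ideals of $M[1/p]$ are generated by idempotents, so $M[1/p]$ is finite projective \cite[Tag 07ZD]{Stacks}. Multiplying a retraction onto $N[1/p]$ by a power of $p$, we get $\rho\colon A^m\to N$ with $\rho|_N=p^c$. Then $p^c-\rho$ induces a map $M\to A^m$ whose composition with $A^m\to M$ is $p^c$.
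\end{proof}

In the affinoid algebra of a Weierstrass domain over a finite extension of $K$, every stable ideal is generated by an idempotent. Indeed, this algebra is Noetherian, and its completed local rings are power series rings in local coordinates over fields of characteristic $0$, which have no non-trivial stable ideals. Thus $A_P$ is always locally simple.

\begin{prop}\label{simple}
If $P$ is a complete intersection chart, then $D=D_P$ is locally simple.
\end{prop}

\begin{proof}
Let $L=K(\pi)$ with $\pi^{p-1}=p$, let $O=W[\pi]$, and put $D_O=D\otimes_WO$ and $D_L=D_O[1/p]$. Let $B$ be the $p$-adic completion of $(P\otimes_WO)[s_1,\dots,s_h]/(\pi s_i-g_i)$, so that $B[1/p]$ is the affinoid algebra of $\{|g_i|\leq|\pi|\}$. Since the $g_i$ form a regular sequence modulo $p$, the ring $B$ is torsion free and $B/\pi=(P/I)[s]$. So the $e_\lambda s^m$ form a topological $O$-basis of $B$, and by Lemma \ref{ci} the $e_\lambda g^{[m]}$ form one of $D_O$. The $\pi$-adic valuation of $\pi^{|m|}/m!$ is the sum $\sigma(m)$ of the $p$-adic digits of all the $m_i$. We therefore have a continuous ring homomorphism
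\[
D_O\longrightarrow B,\qquad g^{[m]}\longmapsto \frac{\pi^{|m|}}{m!}\,s^m,
\]
which is injective in view of the two bases. It commutes with the $\partial_i$, because $P\otimes_WL$ is dense in $D_L$ and in $B[1/p]$.

We claim that an element $z\in D_L\cap\pi B$ is topologically nilpotent in $D_L$. Write $z=z_0+z_1$, where $z_1\in\pi D_O$ and $z_0$ is a finite $L$-linear combination of basis vectors. Then $z_0\in\pi B$, so $z_0\in\pi\sum_{|m|\leq M}(P\otimes_WO)s^m$ for some $M$. Now $s^m\in\pi^{-\sigma(m)}D_O$, and $\sigma(m)\leq C\log n$ for $|m|\leq Mn$ and $n\geq2$, with $C$ independent of $n$. Hence $z_0^n\to0$. As $z_1^n\to0$ too, the claim follows.

Let $\fa\subseteq D_L$ be a stable ideal. Then $\fa B[1/p]$ is generated by an idempotent $e$. By density there is $a\in\fa$ arbitrarily close to $e$ in $B[1/p]$. In particular we may assume $z=a^2-a\in\pi B$. Let $\epsilon(Z)\in Z\,\Z[[Z]]$ be the solution of $(1+4Z)(\epsilon^2-\epsilon)+Z=0$. By the claim, $\epsilon(z)$ converges to an element of $zD_L\subseteq\fa$, and
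\[
e'=a+(1-2a)\epsilon(z)\in\fa
\]
is an idempotent. If $a$ is close enough to $e$, then $e'-e\in\pi B$. Since $(e'-e)^3=e'-e$, this forces $e'=e$ in $B[1/p]$. So $(1-e')\fa$ maps to zero in $B[1/p]$, and injectivity gives $\fa=e'D_L$.

Finally, let $\fa_0\subseteq D[1/p]$ be a stable ideal. By what we have shown, $(D[1/p]/\fa_0)\otimes_KL$ is projective over $D_L$. Hence $D[1/p]/\fa_0$ is projective over $D[1/p]$, that is, $\fa_0$ is generated by an idempotent.
\end{proof}

\begin{cor}\label{locfree}
Let $G\in\Crys(S/\lW)$. Then $G(A_P)$ is iso-projective for every chart $P$, and $G(D_P)$ is iso-projective for every complete intersection chart $P$.
\end{cor}

\begin{proof}
The Fitting ideals of $G(D_P)$ are stable by Lemma \ref{fitting}(a). Since $A_P$ is Noetherian and complete, $G(A_P)=G(D_P)\otimes_{D_P}A_P$, and its Fitting ideals are extended from $D_P$. Apply Lemma \ref{fitting}(b) and Proposition \ref{simple}.
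\end{proof}

\section{Finiteness and base change for crystalline cohomology}\label{s:finite}

Let $f\colon X\to S$ be smooth and proper and let $E\in\Crys(X/\lW)$. For a thickening $T$ and a $p$-adic thickening $A$ of $S$ we put
\[
\sH^q_E(T)=H^q((X_T/T)_\crys,E),\qquad \bH^q(A)=\varprojlim_n\sH_E^q(A_n).
\]
The functor $\sH_E^q$ commutes with localisation of $T$. Its restriction to the small crystalline site of $S$ is $\rr^qf_{\crys*}(E)$, and similarly for any $S$-scheme $S'$ (\cite[Theorem 7.6]{BO78}, \cite[Tag 07MJ]{Stacks}).

A \emph{lift} of an affine open $V\subseteq X_A$ is the $p$-adic completion $B$ of a smooth $A$-algebra, with $B/JB=\sO(V)$. Lifts exist \cite[Tag 07M8]{Stacks} and are $p$-adic thickenings of $X$. For a morphism $A\to T$ to a thickening, the comparison theorem \cite[Theorem 7.1]{BO78} gives, functorially in $T$,
\begin{equation}\label{dR}
\rr\Gamma((V_T/T)_\crys,E)\simeq \bigl(E(B)\otimes_B\widehat\Omega^\bullet_{B/A}\bigr)\otimes_AT.
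\end{equation}
By Mayer--Vietoris, the cohomology of $X_T$ is a finite iterated extension of shifts of such complexes, indexed by the intersections of the members of a fixed finite affine covering of $X_A$. So, to show that the cone of a natural map has cohomology which is zero, pro-zero, or killed by a power of $p$ independent of $T$, it suffices to do so for the complexes \eqref{dR}. We call this a \emph{local computation}.

\begin{setting}\label{setting}
We are given a $p$-adic thickening $A$ of $S$ with the following properties.
\begin{enumerate}
\item $A$ is torsion free, and $A_1$ is a filtered colimit of Noetherian rings with flat transition maps.
\item $X_A$ has a finite affine covering whose members have lifts $B$ with $E(B)$ iso-projective.
\item $A$ is a locally simple algebra over a chart $P$. Moreover there are a $p$-adic thickening $A(1)$, two flat morphisms $p_1,p_2\colon A\to A(1)$, and maps $\lambda_i\colon A(1)\to A[1/p]$ which are $A$-linear for $p_1$ and satisfy $\lambda_ip_2=\partial_i$.
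\end{enumerate}
We put $C_n=\rr\Gamma((X_A/A_n)_\crys,E)$ and $C=\rr\varprojlim C_n$.
\end{setting}

A lift of an intersection of members of the covering receives a morphism from one of the given lifts. So $E$ is iso-projective on it as well.

\begin{prop}\label{derived}
In Setting \ref{setting} the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $c$ such that, for every morphism $A\to T$ to a thickening, the maps $H^q(C\dt_AT)\to\sH_E^q(T)$ are $p^c$-isogenies.
\item The maps $C\dt_AA_n\to C_n$ induce isomorphisms of pro-systems on cohomology.
\item $C$ is quasi-isomorphic to a bounded above complex $F^\bullet$ of finite free $A$-modules.
\item If $A\to A'$ is flat, then $C\dt_AA'\simeq\rr\varprojlim_n\rr\Gamma((X_{A'}/A'_n)_\crys,E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a), (b). The local counterpart of $C$ is the complex with terms $N=E(B)\otimes_B\widehat\Omega^j_{B/A}$, which are iso-projective over $B$. By a local computation it is enough to control $\Tor_i^A(N,T)$ for $i>0$. Since $A$ and $B$ are torsion free and $B_n$ is flat over $A_n$, we have $\Tor_i^A(B,T)=0$. So $\Tor_i^A(N,T)$ is killed by a power of $p$ which does not depend on $T$. For $T=A_n$ the only term is the $p^n$-torsion $N[p^n]$, with transition maps given by $p$. This system is pro-zero because $N$ has bounded torsion.

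(c). By (1), finitely presented $A_1$-algebras are coherent rings. Hence finitely presented modules over $A$, or over a lift $B$, which are killed by a power of $p$ are coherent modules. We first show that $H^q((X_A/A_n)_\crys,G)$ is a coherent $A$-module for every crystal $G$ of finite presentation on $X_A/A_n$.

Quasi-coherent crystals on $X_A/A_n$ are locally modules with quasi-nilpotent integrable connection on lifts \cite[Theorem 6.6]{BO78}. They therefore form an abelian category in which exactness is tested on lifts, and by \eqref{dR} short exact sequences give long exact sequences of cohomology. The graded pieces of the filtration $p^iG$ are of finite presentation, by coherence. So we may assume $n=1$.

Let $X'$ be the base change of $X_A$ along $A/J\to A_1$, $a\mapsto a^p$. It is proper and of finite presentation over $A_1$, and has the same underlying space as $X_A$. On a PD-thickening of characteristic $p$ the Frobenius kills the PD-ideal. Thus the derived direct image of $G$ on the Zariski site is a complex of $\sO_{X'}$-modules. Locally it is the de Rham complex of $G(B_1)$, and $B_1$ is finite locally free over $\sO_{X'}$. So its cohomology sheaves are of finite presentation. Together with $X'$, they descend to one of the Noetherian rings in (1). By finiteness for proper morphisms and flat base change, their cohomology is finitely presented over $A_1$. This proves the assertion on $G$.

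In particular the modules $H^q(C_n\dt_AA_1)$ are coherent. By (b) they form a pro-system isomorphic to that of the $H^q(C\dt_AA_n\dt_AA_1)$, hence to the constant system $H^q(C\dt_AA_1)$. The latter module is therefore a direct summand of a coherent module. So the bounded complex $C\dt_AA_1$ is pseudo-coherent over $A_1$. A derived $p$-complete complex over a complete torsion free ring is pseudo-coherent if its reduction modulo $p$ is \cite[Tag 09AV]{Stacks}. This gives (c).

(d). By (c) we have $C\dt_AA'=\rr\varprojlim(C\dt_AA_n)\otimes_{A_n}A'_n$. By (b) and flatness this is $\rr\varprojlim C_n\otimes_{A_n}A'_n$. A local computation identifies $C_n\otimes_{A_n}A'_n$ with $\rr\Gamma((X_{A'}/A_n')_\crys,E)$.
\end{proof}

\begin{thm}\label{underived}
In Setting \ref{setting}, for every $q$ there is $c$ such that the following hold for every morphism $A\to T$ to a thickening.
\begin{enumerate}[label=\textup{(\alph*)}]
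\item The $T$-module $\bH^q(A)\otimes_AT$ is finitely presented, and its natural map to $\sH^q_E(T)$ is a $p^c$-isogeny.
\item If $A\to T$ factors through a flat morphism $A\to A'$, then $\bH^q(A)\otimes_AT\to\bH^q(A')\otimes_{A'}T$ is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F^\bullet$ be as in Proposition \ref{derived}(c). By part (d) of that proposition, $p_1^*F^\bullet$ and $p_2^*F^\bullet$ are quasi-isomorphic. Over a local ring of $A(1)$, each is the sum of the same minimal complex and of a split exact one. As they are bounded above and have the same ranks, they are isomorphic over this local ring. Hence every Fitting ideal $\fa$ of the cokernel of a differential of $F^\bullet$ satisfies $p_1(\fa)A(1)=p_2(\fa)A(1)$. Applying $\lambda_i$ gives $\partial_i\fa\subseteq\fa[1/p]$. By Lemma \ref{fitting} these cokernels are projective after inverting $p$.

It follows that, for suitable $c_0$, there are maps $s\colon F^q\to F^{q-1}$ and $s\colon F^{q+1}\to F^q$ with $\dd s\dd=p^{c_0}\dd$ in both degrees. The endomorphism $e=p^{c_0}-\dd s-s\dd$ of $F^q$ satisfies $\dd e=0$ and $e\dd=0$. Put $H=H^q(F^\bullet)$. Then $e$ induces maps $H\to F^q$ and $F^q/\dd F^{q-1}\to H$, and the composition $H\to F^q\to H$ is $p^{2c_0}$. So $H$ is iso-projective. For every $A$-algebra $T$, the map
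\[
H^q(F^\bullet\otimes_AT)\subseteq(F^q/\dd F^{q-1})\otimes_AT\xrightarrow{\ e\ }H\otimes_AT
\]
is a two-sided inverse of the canonical map up to the factor $p^{c_0}$. With Proposition \ref{derived}(a), this shows that $H\otimes_AT\to\sH_E^q(T)$ is a $p^c$-isogeny, with $c$ independent of $T$.

The same argument shows that $H^{q+1}(C)$ is iso-projective, so it has bounded torsion. Consider the exact sequences
\[
0\to H/p^n\to H^q(F^\bullet/p^n)\to H^{q+1}(C)[p^n]\to0,
\]
whose right-hand terms form a pro-zero system. They show that $H/p^n$ is the image of $H^q(F^\bullet/p^m)\to H^q(F^\bullet/p^n)$ for $m\gg n$, so that it is coherent. With Proposition \ref{derived}(b), they also show that $H/p^n\to\sH^q_E(A_n)$ is an isomorphism of pro-systems. If $A\to A'$ is flat, we may tensor this isomorphism with $A'_n$ and pass to the limit. We find that $\bH^q(A')$ is the $p$-adic completion of $H\otimes_AA'$, whence $\bH^q(A')\otimes_{A'}T=H\otimes_AT$. This applies in particular to $A'=A$, and both statements follow.
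\end{proof}

\section{Higher push-forward of isocrystals}\label{s:push}

We keep the notation of \S\ref{s:finite}. The following statement concerns all thickenings at once.

\begin{thm}\label{big}
Suppose that $S$ is a local complete intersection, or that $E=F_X^*E_0$ for some $E_0\in\Crys(X/\lW)$. Then for every $q$ there are $L\in\Crys(S/\lW)$, an integer $c$, and $p^c$-isogenies $L(T)\to\sH_E^q(T)$ which are functorial in the thickening $T$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(a)$\Rightarrow$(b)}, and of Theorem \ref{basechange}, assuming Theorem \ref{big}]
Let $E$ be a crystal representing $\sE$, of the form $F_X^*E_0$ in the second case. Restricting to the small site of $S$ gives an isogeny $L\to\rr^qf_{\crys*}(E)$. Restricting to the small site of $S'$ gives an isogeny $v_\crys^*L\to\rr^qf'_{\crys*}(v'^*_\crys E)$. By functoriality, the second map is the pullback of the first followed by the base change map. So the base change map is an isogeny.
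\end{proof}

\begin{lem}\label{glue}
Let $\sH$ assign functorially to each thickening $T$ a $T$-module, compatibly with localisation. Suppose that for each framing $(P,\alpha)$ of each $T$ we are given a $T$-module $L(P,\alpha)$ and a map $L(P,\alpha)\to\sH(T)$. Suppose that these are functorial for refinements and in $T$, and that $L(P,\alpha)$ commutes with base change in $T$. Assume that there are an integer $c$ and finitely many charts covering $S$ such that, whenever $P$ is one of them,
\begin{itemize}
\item $L(P,\alpha)$ is finitely presented and $L(P,\alpha)\to\sH(T)$ is a $p^c$-isogeny;
\item $L(P,\alpha)\to L(P',\alpha')$ is bijective for every refinement $(P',\alpha')$.
\end{itemize}
Then there are $L\in\Crys(S/\lW)$ and functorial $p^c$-isogenies $L(T)\to\sH(T)$.
\end{lem}

\begin{proof}
Locally on $\Spec T$, two framings by charts of the covering extend to a common refinement. This identifies the two modules, compatibly with their maps to $\sH(T)$. Passing to a further common refinement shows that the identification does not depend on the refinement and satisfies the cocycle condition. So the modules glue to a finitely presented $T$-module $L(T)$ whose formation commutes with base change. Being a $p^c$-isogeny is a local condition.
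\end{proof}

\subsection{The case of a local complete intersection}

\begin{proof}[Proof of Theorem \ref{big} in the first case]
Cover $S$ by finitely many complete intersection charts $P$. We check that $A=D_P$ is as in Setting \ref{setting}. Condition (1) is Lemma \ref{ci}. The scheme $X_A=f^{-1}(U)$ is a local complete intersection, so it is covered by complete intersection charts $Q$. A lift $B$ of the corresponding open receives a morphism from $D_Q$, and (2) follows from Corollary \ref{locfree}. For (3), use Proposition \ref{simple} and take $A(1)=D_{P\otimes_WP}$. This is the completion of $A\langle\xi_1,\dots,\xi_d\rangle$, where $\xi_i=1\otimes x_i-x_i\otimes1$. By Taylor's formula we can take for $\lambda_i$ the coefficient of $\xi_i$.

By Theorem \ref{underived} and \ref{PD3}, Lemma \ref{glue} applies to $\sH=\sH_E^q$ and $L(P,\alpha)=\bH^q(D_P)\otimes_{D_P}T$.
\end{proof}

\subsection{The case of an arbitrary base}
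Let $X^{(p)}$ be the base change of $X$ along $F_S$, let $F_{X/S}\colon X\to X^{(p)}$ be the relative Frobenius, and write $E^{(p)}$ for the pullback of $E$ to $X^{(p)}$. The next lemma is a version with coefficients of \cite[Theorem 1.3]{BO83}.

\begin{lem}\label{isogeny}
For every $E\in\Crys(X/\lW)$ there is $c$ such that the pullback by $F_{X/S}$ is a $p^c$-isogeny $\sH^q_{E^{(p)}}(T)\to\sH^q_{F_X^*E}(T)$ for all $T$.
\end{lem}

\begin{proof}
This is a local computation. We may replace $X$ by an affine open which is \'etale over a torus with coordinates $z_1,\dots,z_e$. Let $B'$ be the \'etale $T[z^{\pm1}]$-algebra lifting $X^{(p)}_T$. Its base change $B$ along $z_i\mapsto z_i^p$ lifts $X_T$, and is free over $B'$ on the $z^a$ with $0\leq a_i<p$. The de Rham complex of $M=E^{(p)}(B')$ is the Koszul complex of the operators $\theta_i=\nabla(z_i\partial/\partial z_i)$. That of $M\otimes_{B'}B$ is the sum over $a$ of the Koszul complexes of the $p\theta_i+a_i$ on $M$. For $a\neq0$ these are acyclic, since $p$ is nilpotent. The map to the summand $a=0$ is $p^j$ in degree $j$, and the chain map given by $p^{e-j}$ in degree $j$ is inverse to it up to the factor $p^e$.
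\end{proof}

\begin{proof}[Proof of Theorem \ref{big} in the second case]
We change notation and prove the statement for $F_X^*E$, with $E$ arbitrary.

Every $A=A_P$ is as in Setting \ref{setting}. Condition (1) is clear. For (2), cover $f^{-1}(U)$ by charts $Q$. A lift $B$ of the preimage of such an open in $X_A$ is torsion free, with PD-ideal $pB$. So a framing $Q\to B$ factors through $A_Q$, and Corollary \ref{locfree} applies. For (3), take $A(1)=A_{P\otimes_WP}$. By Lemma \ref{dilatation} this is the completion of $A[\xi_1/p,\dots,\xi_d/p]$, and $\lambda_i$ is $p^{-1}$ times the coefficient of $\xi_i/p$.

For a thickening $(T,J)$, let $T^\phi$ be the thickening $(T,pT)$ whose $W$-structure is twisted by Frobenius and whose map to $S$ is induced by $T/J\to T/p$, $t\mapsto t^p$. The natural map
\[
\sH_E^q(T^\phi)\longrightarrow\sH^q_{E^{(p)}}(T)
\]
is bijective, because locally both sides are computed by the same de Rham complex.

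Let $\phi$ be the Frobenius lift on a chart $P$ with $\phi(x_i)=x_i^p$, and write $\phi(g)=g^p+p\delta(g)$. Given a framing $\alpha\colon P\to T$, put
\[
\lambda(g)=(p-1)!\,\alpha(g)^{[p]}+\alpha(\delta(g))\qquad(g\in I).
\]
The formulas for $\delta$ of a sum and of a product show that $\lambda$ is additive, that $\lambda(ag)=\alpha(\phi(a))\lambda(g)$, and that $\lambda(p)=1$. So $\alpha\phi$ and $\lambda$ define a ring homomorphism $\widetilde A_P\to T$, compatible with refinements. By Lemma \ref{dilatation} the ideal $\ft_PT$ is unchanged by refinement, hence independent of the framing. These ideals glue to a finitely generated ideal of any $T$. It is killed by a power of $p$ independent of $T$, as one sees on a finite covering of $S$ by charts. Let $\overline T$ be the quotient of $T^\phi$ by this ideal. A local computation shows that $\sH_E^q(T^\phi)\to\sH_E^q(\overline T)$ is a $p^c$-isogeny, with $c$ independent of $T$.

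A framing of $T$ now gives a morphism $A_P\to\overline T$. By Theorem \ref{underived} and Lemma \ref{dilatation}, Lemma \ref{glue} applies to
\[
\sH(T)=\sH_E^q(\overline T),\qquad L(P,\alpha)=\bH^q(A_P)\otimes_{\widetilde A_P}T=\bH^q(A_P)\otimes_{A_P}\overline T.
\]
With Lemma \ref{isogeny}, we obtain a crystal $L$ and a chain of isogenies of functors of $T$:
\[
L(T)\longrightarrow\sH_E^q(\overline T)\longleftarrow\sH_E^q(T^\phi)\simeq\sH^q_{E^{(p)}}(T)\longrightarrow\sH^q_{F_X^*E}(T).
\]
The second arrow has a functorial inverse up to a power of $p$, so we get an isogeny $L\to\sH^q_{F_X^*E}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frobenius}]
The first assertion follows from Theorem \ref{big} by restriction to the small site. If $F_X^*\sE\simeq\sE$, then Theorem \ref{basechange} for $v=F_S$ and Lemma \ref{isogeny} give
\[
F_S^*\rr^qf_{\crys*}(\sE)\simeq\rr^qf^{(p)}_{\crys*}(\sE^{(p)})\simeq\rr^qf_{\crys*}(F_X^*\sE)\simeq\rr^qf_{\crys*}(\sE).\qedhere
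\]
\end{proof}

\section{Torsion in PD-envelopes}\label{s:torsion}

In this section $P$ is the localisation of $W[x_1,\dots,x_d]$ at a prime containing $p$, and $\fm$ is its maximal ideal. We fix an ideal $I\subseteq\fm$ containing $p$, with PD-envelope $\fD$. By \ref{PD1}, Theorem \ref{torsion} follows from its local form.

\begin{thm}\label{local}
Suppose that, for some $c\geq0$, the torsion submodule of $\fD$ satisfies
\begin{equation}\label{bounded}
p^c\,\fD_{\mathrm{tors}}\subseteq p^{c+1}\fD.
\end{equation}
Then $P/I$ is a complete intersection.
\end{thm}

Condition \eqref{bounded} is preserved by flat base change. Let $h$ be the height of $I/pP$ in $P/p$, and let $g_1,\dots,g_r$ lift a minimal system of generators of $I/pP$. We have to show that $r\leq h$. By minimality, all relations $\sum a_ig_i=pb$ have $a_i\in\fm$.

\subsection{The Artinian case}
Complete $p$ to a regular system of parameters $p,z_1,\dots,z_e$ of $P$. The ring $\Lambda=P/(z)$ is a discrete valuation ring with uniformiser $p$. Changing the $g_i$ by multiples of $p$, we may assume in this subsection that $g_i\in(z)$. Each $y$ in \ref{PD2} then becomes $p\ell$ in $\Lambda\langle t\rangle$, with $\ell$ a linear form in $t$, and $(p\ell)^{[m]}=p^{[m]}\ell^m$ lies in the ideal $(t_1,\dots,t_r)$. Therefore
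\begin{equation}\label{fibre}
\fD\otimes_P\Lambda=\Lambda\langle t\rangle/(t_1,\dots,t_r)=\bigoplus_{m\in\N^r}\Lambda/(m_1,\dots,m_r)\cdot t^{[m]}.
\end{equation}

\begin{lem}\label{artinian}
Theorem \ref{local} holds if $I$ is $\fm$-primary.
\end{lem}

\begin{proof}
Here $h=\dim P/p$. From \eqref{fibre} we get a $P$-linear map
\[
\rho\colon\fD\longrightarrow\bigoplus_{m\in p^{c+1}\N^r}(\Lambda/p^{c+1})\cdot t^{[m]}.
\]
The map $p^c\rho$ takes values in a vector space over $P/\fm$, and by \eqref{bounded} it kills torsion. Let $\fD_{\leq n}$ be the $P$-span of the $g^{[m]}$ with $|m|\leq n$. Since $\fD[1/p]=P[1/p]$, its quotient by torsion is isomorphic to the ideal
\[
\fa_n=\sum_{|m|\leq n}\frac{n!}{m!}\,g^mP.
\]
The minimal number of generators $\mu(\fa_n)$ is thus at least $\dim p^c\rho(\fD_{\leq n})$. This is the number of $m\in p^{c+1}\N^r$ with $|m|\leq n$, which grows like a positive multiple of $n^r$.

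On the other hand $\fa_n$ contains $p^n$ and the $g_i^n$, so it contains $\fm^{Cn}$ for some $C$ independent of $n$. The module $P/\fm\fa_n$ has finite length, so the kernel and the cokernel of $p$ on it have the same length. The kernel contains $\fa_n/\fm\fa_n$. Hence
\[
\mu(\fa_n)\leq\length P/(p,\fm^{Cn+1})=O(n^h),
\]
and $r\leq h$.
\end{proof}

\subsection{The general case}

\begin{lem}\label{operator}
Let $N=p^n$ with $n>c$, and let $\partial=\partial/\partial t_j$ for some $j\leq r$. The operator $\partial^N$ on $P\langle t_1,\dots,t_r\rangle$ induces a $P$-linear map
\[
\Delta\colon\fD\longrightarrow\fD/(p^{c+1},\fm^{N/p^{c+1}})\fD.
\]
\end{lem}

\begin{proof}
We apply the Leibniz rule to multiples of the generators in \ref{PD2}. The image of $\partial^N((t_i-g_i)u)$ in $\fD$ is divisible by $N$. We have $\partial^ly^{[m]}=a_j^ly^{[m-l]}$, which vanishes in $\fD$ unless $l=m$. So the image of $\partial^N(y^{[m]}u)$ is divisible by $\binom Nma_j^m$. If $1\leq m\leq N/p^{c+1}$, the binomial coefficient is divisible by $p^{c+1}$. For larger $m$ we have $a_j^m\in\fm^{N/p^{c+1}}$.
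\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that $r>h$, so that $h\geq1$. Let $\fp$ be a minimal prime over $I$ with $\dim P_\fp/p=h$.

\emph{Step 1: choice of generators.} The Frobenius lift $x_i\mapsto x_i^p$ is a flat local endomorphism of $P$. Base change along it replaces $I$ by $(p,g_1^p,\dots,g_r^p)$, and preserves $r$, $h$, $\fp$ and \eqref{bounded}. We may therefore assume that $g_i\in\fp^2$ for all $i$.

By Lemma \ref{artinian} applied to $P_\fp$, the ideal $(I/pP)_\fp$ is generated by $h$ elements. In particular $\fp\neq\fm$. Choose a discrete valuation ring $V$ of the residue field $\kappa(\fp)$ which dominates $P/\fp$, and let $v$ be its normalised valuation. The $g_i$ span a $V$-lattice in $(I/pP)\otimes_P\kappa(\fp)\simeq\kappa(\fp)^h$. After renumbering, $g_1,\dots,g_h$ is a basis of this lattice. Then $p,g_1,\dots,g_h$ is a regular sequence generating $IP_\fp$, and for $j>h$
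\begin{equation}\label{express}
g_j=\sum_{l\leq h}u_{jl}g_l+pb_j,\qquad u_{jl},b_j\in P_\fp,
\end{equation}
where the residues of the $u_{jl}$ lie in $V$. Since $pb_j\in\fp^2P_\fp$ and $p\notin\fp^2P_\fp$, we have $b_j\in\fp P_\fp$. So the Noetherian ring $P'=P[u_{jl},b_j]\subseteq P_\fp$ maps to $V$.

Put $w=g_{h+1}$. Some power of $b_{h+1}$ lies in $IP_\fp$. Clearing denominators, we find $\eta\in P\setminus\fp$, $b\in P$ and $e\geq1$ such that
\begin{equation}\label{denominators}
\eta w-pb\in(g_1,\dots,g_h)P,\qquad b^e\in(p,g_1,\dots,g_h)P.
\end{equation}

\emph{Step 2: a torsion element.} Let $n$ be large, and put $N=p^n$ and $M=en<N$. Let $\fD_0\subseteq\fD$ be the $P$-subalgebra generated by the divided powers of $g_1,\dots,g_h$, and set
\[
\Pi=g_1^{[N-1]}\cdots g_h^{[N-1]}\in\fD_0.
\]
For $l\leq h$ we have $g_l\Pi\in N\fD_0$. By \eqref{denominators}, $(\eta w-pb)\Pi$ and $b^M\Pi$ lie in $N\fD_0$ too. In $\fD_0\langle t\rangle$, with one variable $t$, consider the product
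\[
\Theta=(t-w)\cdot\Pi\sum_{j=0}^{M-1}(-1)^j\eta^{M-j}b^jp^{[j]}\,t^{[N-1-j]}.
\]
The coefficient of $t^{[N]}$ is $N\eta^M\Pi$. For $0<j<M$, the coefficient of $t^{[N-j]}$ is
\[
(-1)^j\eta^{M-j}b^{j-1}\bigl(Nbp^{[j]}+(\eta w-pb)p^{[j-1]}\bigr)\Pi\in N\fD_0.
\]
The coefficient of $t^{[N-M]}$ is $(-1)^M\eta wb^{M-1}p^{[M-1]}\Pi$, which lies in $N\fD_0$ as well. All the others vanish. The homomorphism $t^{[j]}\mapsto w^{[j]}$ kills $\Theta$. So there are $d_j\in\fD_0$ such that
\[
\tau=\eta^M\Pi\,w^{[N]}+\sum_{j<N}d_jw^{[j]}\in\fD
\]
satisfies $N\tau=0$. The map $\Delta$ of Lemma \ref{operator} for the variable $t_{h+1}$ sends $\tau$ to $\eta^M\Pi$. Now \eqref{bounded} gives
\begin{equation}\label{deep}
p^c\eta^M\Pi\in(p^{c+1},\fm^{N/p^{c+1}})\fD.
\end{equation}

\emph{Step 3: a residue map.} Put $\nu=p(c+1)$ and
\[
Q=P_\fp/(p^{c+1},g_1^\nu,\dots,g_h^\nu),
\]
and let $Q'$ be the image of $P'$ in $Q$. These do not depend on $n$, and we take $N>\nu$. Define a $P_\fp$-linear map $\lambda\colon P_\fp\langle t_1,\dots,t_h\rangle\to Q$ by
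\[
\prod_{l\leq h}t_l^{[N-1-i_l]}\longmapsto\prod_{l\leq h}(-1)^{i_l}\,i_l!\,g_l^{\nu-1-i_l}\qquad\text{if }0\leq i_l<\nu\text{ for all }l,
\]
and by zero on the other monomials. We have $t_l\cdot t_l^{[N-1-i]}=(N-i)t_l^{[N-i]}$, and $N$, $\nu!$ and $g_l^\nu$ vanish in $Q$. Hence $\lambda$ kills the multiples of $t_l-g_l$. By Lemma \ref{ci}(a) it factors through $\fD\otimes_PP_\fp$. Taking divided powers of \eqref{express}, we see that the image of $\fD$ in $\fD\otimes_PP_\fp$ lies in the $P'$-span of the divided power monomials in $g_1,\dots,g_h$. Thus $\lambda(\fD)\subseteq Q'$. Applying $\lambda$ to \eqref{deep}, we obtain
\[
\eta^M\varepsilon\in\fm^{N/p^{c+1}}Q',\qquad\text{where }\varepsilon=p^c(g_1\cdots g_h)^{\nu-1}\in Q'.
\]

\emph{Step 4: the contradiction.} Since $p,g_1,\dots,g_h$ is a regular sequence, $\varepsilon\neq0$ in $Q$, so its annihilator is contained in $\fp P_\fp$. By the Artin--Rees lemma for $P'\varepsilon\subseteq Q'$, there is $n_0$ independent of $n$ with $\eta^M\varepsilon\in\fm^{N/p^{c+1}-n_0}P'\varepsilon$. Passing to $V$, we get
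\[
en\cdot v(\eta)\geq p^{n-c-1}-n_0
\]
for all large $n$. This is impossible, because $\eta\notin\fp$ has finite valuation.
\end{proof}

\section{Counterexamples}\label{s:counter}

Cokernels of morphisms of crystals of finite presentation are crystals of finite presentation. So cokernels and direct summands of isocrystals, taken in the isogeny category of $\sO_{S/\lW}$-modules, are isocrystals. We first show that the property in Theorem \ref{main}(c) also forces certain kernels to be isocrystals.

\begin{lem}\label{kernel}
Let $Y$ be an elliptic curve over $k$ and let $f\colon X=S\times_kY\to S$ be the projection. For every morphism $u\colon\sO_{S/\lW}\to G$ in $\Crys(S/\lW)$ there is an extension $E_u\in\Crys(X/\lW)$ of $\sO_{X/\lW}$ by $f_\crys^*G$ such that $f_{\crys*}(E_u)\simeq G\oplus\Ker u$.
\end{lem}

\begin{proof}
Lift $Y$ to an elliptic curve $\mathcal Y$ over $W$, and let $\omega$ generate $\Omega^1_{\mathcal Y/W}$. The connection $\nabla e_1=0$, $\nabla e_2=e_1\otimes\omega$ on $\sO_{\mathcal Y}^2$ defines an extension of $\sO_{Y/\lW}$ by itself. Pull it back to $X$, and let $E_u$ be its push-out along $f_\crys^*u$.

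For a thickening $T$ of $S$, the scheme $\mathcal Y\otimes_WT$ is a smooth lift of $X_T$. On it, $E_u$ is the module $\sO_{\mathcal Y}\otimes_W(G(T)\oplus Te_2)$, with $G(T)$ horizontal and $\nabla e_2=u(1)\otimes\omega$. The groups $H^i(\mathcal Y,\sO_{\mathcal Y})$ are free, so the global sections of this module are $G(T)\oplus Te_2$. Such a section $g+te_2$ is horizontal if and only if $u(t)=0$.
\end{proof}

\begin{lem}\label{notiso}
Let $\sJ\subseteq p\sO_{S/\lW}$ be an ideal such that $\sO_{S/\lW}/\sJ$ is a crystal of finite presentation. Suppose that there is a chart $P$ for which, with $D=D_P$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item no power of $p$ kills all the ideals $\sJ(D_n)$;
\item for every $m$ there is $e$ such that $p^e\sJ(D_n)\subseteq p^{e+m}D_n$ for all $n$.
\end{enumerate}
Then $\sJ$ is not an isocrystal.
\end{lem}

\begin{proof}
Otherwise there is a $p^c$-isogeny $G\to\sJ$ with $G\in\Crys(S/\lW)$. Any ideal of $D_n$ contained in $pD_n$ is stable under divided powers, because $(pa)^{[j]}=(p^{j-1}/j!)\,a^{j-1}\cdot pa$. So $T=D_n/\sJ(D_n)$ is an object of the small crystalline site of $S$. As $\sO_{S/\lW}/\sJ$ is a crystal, $\sJ(T)=0$. Hence $p^c$ kills $G(T)=G(D_n)/\sJ(D_n)G(D_n)$. Taking $m=c+1$ in (ii), we get
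\[
p^{c+e}G(D_n)\subseteq p^e\sJ(D_n)G(D_n)\subseteq p^{c+e+1}G(D_n).
\]
Since $p$ is nilpotent, $p^{c+e}G(D_n)=0$. Thus $p^{2c+e}$ kills $\sJ(D_n)$ for all $n$, contrary to (i).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It is clear that (b) implies (c). Suppose that $S$ is not a local complete intersection. We show that (c) fails for every $Y$.

For a chart $P$, let $\fD_{P,\leq n}$ be the $P$-submodule of $\fD_P$ spanned by the products $\prod g_i^{[m_i]}$ with $g_i\in I$ and $\sum m_i\leq n$. It is finitely generated. Let $\fb_{P,n}\subseteq\fD_P$ be the ideal generated by its torsion. This ideal is finitely generated and killed by a power of $p$. In the situation of \ref{PD3}, after inverting $\eta$, we have
\[
\fD_{P,\leq n}\subseteq\fD_{P',\leq n}\subseteq\bigoplus_m\fD_{P,\leq n}\,z^{[m]},
\]
so $\fb_{P,n}$ generates $\fb_{P',n}$ there. For a framed thickening $T$, the ideal $\fb_{P,n}T$ is therefore independent of the framing. We obtain ideals $\mathcal B_n\subseteq\sO_{S/\lW}$ on all of $S$ such that $\sO_{S/\lW}/\mathcal B_n$ is a crystal of finite presentation.

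Choose a chart $P$ for which $U$ is not a local complete intersection. By Theorem \ref{torsion}, for each $j\geq1$ there is $n_j$ with $p^{2j}\fb_{P,n_j}\not\subseteq p^{2j+1}\fD_P$. Set
\[
\sJ=\sum_{j\geq1}p^j\mathcal B_{n_j}.
\]
This sum is finite on every thickening, so $\sO_{S/\lW}/\sJ$ is a crystal of finite presentation. With $D=D_P$, we have $p^j\sJ(D_{2j+1})\neq0$, which gives condition (i) of Lemma \ref{notiso}. Condition (ii) holds for any $e$ such that $p^e$ kills $\fb_{P,n_j}$ for all $j<m$. Hence $\sJ$ is not an isocrystal. By Lemma \ref{kernel}, applied to $u\colon\sO_{S/\lW}\to\sO_{S/\lW}/\sJ$, it is a direct summand of $f_{\crys*}(E_u)$. So $f_{\crys*}(E_u)$ is not an isocrystal.
\end{proof}

The crystal $E_u$ in this proof is not locally free. The following example shows that locally free coefficients do not avoid the failure in general.

\begin{ex}\label{example}
Let $S=\Spec k[x,y]/(x^3,y^3,w)$ with $w=x^2y^2$, and take $P=W[x,y]$. Let $\fD_0\subseteq K[x,y]$ be the PD-envelope of $(p,x^3,y^3)$; it maps to $\fD_P$. With $m=\lfloor2n/3\rfloor$ we have
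\[
\frac{w^n}{n!}=\frac{(m!)^2}{n!}\,(xy)^{2n-3m}\,(x^3)^{[m]}(y^3)^{[m]},
\]
and the valuation of $(m!)^2/n!$ tends to infinity. So there is $c$ such that $w_n=p^cw^n/n!$ lies in $\fD_0$ for all $n$. These elements satisfy $nw_n=ww_{n-1}$ and $\dd w_n=w_{n-1}\dd w$. It follows that
\[
\sigma_N=\sum_{n=0}^N(-1)^nw_n\,w^{[N-n]}\in\fD_P
\]
satisfies $N\sigma_N=0$ and $\dd\sigma_N=0$, since both sums telescope. By \eqref{fibre} there is a ring homomorphism $\fD_P\to\bigoplus_n(W/n)\,t^{[n]}$ which sends $w^{[n]}$ to $t^{[n]}$ and kills $x$, $y$ and the positive divided powers of $x^3$ and $y^3$. It sends $\sigma_N$ to $p^ct^{[N]}$. Consider
\[
a=\sum_{j\geq1}p^j\sigma_{p^{2j}}\in D_P.
\]
The coefficient of $t^{[p^{2j}]}$ in its image is $p^{c+j}\in W/p^{2j}$, so $a$ is not torsion. Being horizontal, $a$ defines an endomorphism $u$ of $\sO_{S/\lW}$. The image $\sJ=a\sO_{S/\lW}$ satisfies the hypotheses of Lemma \ref{notiso}, so it is not an isocrystal. Since $\sJ=\sO_{S/\lW}/\Ker u$, neither is $\Ker u$. Thus $E_u$ is a locally free crystal of rank two on $S\times_kY$, an extension of the constant crystal by itself, whose direct image is not an isocrystal.
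\end{ex}

\end{document}
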